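\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{thmtools, thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\m}{\mathfrak{m}}

\title{Groups That Virtually Act Acylindrically on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A group is acylindrically arboreal if it has a non-elementary acylindrical action on a simplicial tree. We prove that if a finitely generated linear group $G$ splits over a Zariski closed subgroup containing no infinite normal subgroup of $G$, then $G$ is virtually cyclic or virtually acylindrically arboreal. We deduce that every acylindrically hyperbolic subgroup of a right angled Artin group or of a Coxeter group is virtually acylindrically arboreal, and that every compact special group is virtually a direct product of cyclic groups and acylindrically arboreal groups. We also decide which graph products over incomplete graphs, and which Artin groups with an infinite label, are virtually acylindrically arboreal.
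\end{abstract}
\maketitle

\section{Introduction}
Acylindricity began as a property of actions on trees. It is due to Sela \cite{Sela}, and we use it in the form given by Weidmann \cite{Weidmann}, together with terminology of Cohen \cite{Cohen}.

\begin{definition}
An action of a group on a simplicial tree is \emph{$(k,C)$-acylindrical} if every path of length $k$ is fixed pointwise by at most $C$ elements. A group is \emph{acylindrically arboreal} if it has a non-elementary $(k,C)$-acylindrical action on a tree for some $k$ and $C$.
\end{definition}

Replacing trees by hyperbolic spaces gives the much larger class of acylindrically hyperbolic groups \cite{Osin}. Balasubramanya showed that quasi-trees are always enough \cite{Bala}, and Cohen asked when one can use an actual tree. His results show that this is a severe restriction, even for groups with many splittings. For example, a right angled Artin group is acylindrically arboreal only if its graph has diameter at least three \cite{Cohen}, whereas it is acylindrically hyperbolic as soon as it is neither cyclic nor a direct product.

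The purpose of this paper is to show that, for large classes of groups, the difference between the two notions disappears in a subgroup of finite index. Our main theorem concerns linear groups. We say that a group \emph{splits over} $E$ if it is an HNN extension with edge group $E$, or an amalgam $A*_EB$ with $A\neq E\neq B$.

\begin{restatable}{theorem}{linearthm}\label{thm:linear}
Let $R$ be a finitely generated subring of a field, and let $G\leq \GL_d(R)$ be a group that is not virtually cyclic. Suppose that $G$ splits over $E$, and let $\overline E$ be the Zariski closure of $E$ in $G$. Assume that $\overline E$ contains no infinite normal subgroup of $G$ and, if the splitting is an amalgam, that $\overline E$ contains neither factor. Then a finite index subgroup of $G$ has a non-elementary $(3,1)$-acylindrical action on a tree.
\end{restatable}

Every finitely generated linear group, in any characteristic, lies in some such $\GL_d(R)$. The condition on the factors is automatic when $E$ is Zariski closed, and no finiteness or convexity is required of $E$. It is not enough to ask that $E$ itself contain no infinite normal subgroup, as the soluble group $\operatorname{BS}(1,2)$ shows. The constant $3$ is optimal (Example~\ref{ex:three}).

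Our first application is to arbitrary subgroups of right angled Artin groups. Defining graphs will always be finite.

\begin{restatable}{theorem}{raagthm}\label{thm:raag}
Let $G$ be a non-cyclic subgroup of a right angled Artin group. Then exactly one of the following holds.
\begin{enumerate}
\item The group $G$ has two non-trivial normal subgroups with trivial intersection.
\item A finite index subgroup of $G$ has a non-elementary $(3,1)$-acylindrical action on a tree.
\end{enumerate}
In particular, a group that virtually embeds in a right angled Artin group is virtually acylindrically hyperbolic if and only if it is virtually acylindrically arboreal.
\end{restatable}

By work of Haglund and Wise \cite{HW08, HW10}, the last statement applies to all subgroups of virtually compact special groups and of finitely generated Coxeter groups. Thus an irreducible Coxeter group that is neither finite nor affine is virtually acylindrically arboreal, since it is acylindrically hyperbolic \cite{CF, Osin}, although it may well have property (FA). In the compact special case we obtain a structure theorem, and we show that these trees detect every Morse element.

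\begin{restatable}{theorem}{specialthm}\label{thm:special}
Let $G$ be a virtually compact special group.
\begin{enumerate}
\item Some finite index subgroup of $G$ is a direct product $\Z^n\times G_1\times\dots\times G_m$, where $n,m\geq 0$ and each $G_i$ is acylindrically arboreal.
\item Let $g\in G$ have infinite order. Then some power of $g$ is loxodromic in an acylindrical action of a finite index subgroup of $G$ on a tree if and only if no non-trivial power of $g$ lies in a subgroup isomorphic to $\Z^2$.
\end{enumerate}
\end{restatable}

This should be compared with the rank rigidity theorem of Caprace and Sageev \cite{CS}. They show that, in the absence of a product decomposition, a group acting geometrically and essentially on a CAT(0) cube complex contains a contracting isometry. For special groups we obtain an acylindrical splitting of a finite index subgroup. This fails for cocompactly cubulated groups in general (Proposition~\ref{prop:cubulated}).

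The method is not confined to linear groups. Consider a graph product of non-trivial groups $G_v$ over a graph $\Gamma$. A \emph{chain} from $u$ to $v$ is a sequence of vertices $u=v_0,v_1,\dots,v_n=v$, with $n\geq1$, such that consecutive vertices are distinct and non-adjacent, and $G_{v_i}$ has a proper subgroup of finite index whenever $0<i<n$. Let $C(u,v)$ be the set of vertices lying on some chain from $u$ to $v$. We call $u$ and $v$, which may be equal, \emph{virtually separated} if $C(u,v)$ is non-empty and the groups at the vertices adjacent to all of $C(u,v)$ generate a finite subgroup.

\begin{restatable}{theorem}{gpthm}\label{thm:gp}
Let $G$ be a graph product of non-trivial groups over a finite graph $\Gamma$ that is not complete. Then $G$ is virtually acylindrically arboreal if and only if $G$ is not virtually cyclic and $\Gamma$ has a virtually separated pair of vertices.
\end{restatable}

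Allowing only chains with $n=1$ gives Cohen's criterion for $G$ itself to be acylindrically arboreal \cite[Theorem~1.3]{Cohen}. At the other extreme, if the vertex groups are residually finite then our criterion is equivalent to acylindrical hyperbolicity (Corollary~\ref{cor:rf}). Our last result is the following.

\begin{restatable}{theorem}{artinthm}\label{thm:artin}
Let $A$ be an Artin group of finite rank with $m_{st}=\infty$ for some standard generators $s$ and $t$. Then $A$ is virtually acylindrically arboreal if and only if it is irreducible.
\end{restatable}

The closest earlier work is as follows.
\begin{itemize}
\item \textbf{\textit{Linear groups: }}Lubotzky used congruence quotients of splittings over subgroups that are not Zariski dense to produce virtual free quotients \cite{Lubotzky}. Minasyan and Osin deduce acylindrical hyperbolicity from a single path with finite stabiliser \cite{MO}. An acylindrical action on a tree requires control of all long paths, and in general one must change both the group and the tree.
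\item \textbf{\textit{Special groups: }}For hyperbolic compact special groups, virtual acylindrical splittings come from quasi-convex hyperplane subgroups \cite{HW08, GMRS}. For a right angled Artin group itself, as opposed to its subgroups, one can combine Cohen's criterion with the finite index subgroups obtained by doubling the graph along stars of vertices \cite{BKS, KK}. For instance, the double of a pentagon has diameter three.
\item \textbf{\textit{Artin groups: }}The irreducible groups in Theorem~\ref{thm:artin} were shown to be acylindrically hyperbolic by Kato and Oguni \cite{KO}; see also \cite{CMM}. Cohen has studied when a visual splitting of an Artin group is itself acylindrical \cite{CohenArtin}.
\end{itemize}

The proof of Theorem~\ref{thm:linear} has three steps. Linear algebra gives a congruence subgroup $N$ such that no element of $G$, outside a finite normal subgroup, fixes an edge in every $N$-orbit. A further finite index subgroup then has two orbits of edges such that any path from one to the other meets every $N$-orbit. Finally, these two orbits define a new tree, on which the action is acylindrical. The last two steps are combinatorial and are carried out in Section~\ref{sec:criterion}.

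Our methods need a splitting to start from, and they leave the following open.

\begin{question}
Which irreducible Artin groups of infinite type with all labels finite are virtually acylindrically arboreal?
\end{question}

\section{Preliminaries}
\subsection{Groups Acting on Trees}
Trees are simplicial and actions on them are without inversions. An action on a tree is acylindrical in the metric sense if and only if it is $(k,C)$-acylindrical for some $k$ and $C$ \cite{MO, Cohen}. A subgroup is \emph{elliptic} if it has bounded orbits, which on a tree means that it fixes a vertex. We will use the following two results without proof.

\begin{theorem}[{\cite[Theorem~1.1 and Section~7]{Osin}}]\label{thm:osin}
Let $G$ act acylindrically on a hyperbolic space.
\begin{enumerate}
\item If $G$ is neither elliptic nor virtually cyclic, then the action is non-elementary.
\item Any subgroup that is a direct product of two infinite groups is elliptic.
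\item If the action is non-elementary, then every infinite normal subgroup and every finite index subgroup acts non-elementarily, and in particular contains loxodromic elements.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Section~I.6.5]{Serre}}]\label{lem:serre}
Let $G$ act on a tree. If $G$ is generated by a family of subgroups, any two of which have a common fixed vertex, then $G$ has no loxodromic elements. If $G$ is finitely generated and has no loxodromic elements, then $G$ is elliptic.
\end{lemma}

We call an edge \emph{essential} for $G$ if it lies on the axis of a loxodromic element of $G$. Such an edge lies in every $G$-invariant subtree, and is essential for every finite index subgroup. If $G$ splits over $E$ then every edge of the Bass--Serre tree is essential. Conversely, if $e$ is essential then collapsing all edges outside $Ge$ shows that $G$ splits over $\Stab_G(e)$.

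\subsection{Graph Products}
Let $\Gamma$ be a finite simple graph with vertex set $V$. For $X\subseteq V$, let $\lk X$ be the set of vertices adjacent to every vertex of $X$, with $\lk\emptyset=V$. The \emph{graph product} $G$ of non-trivial groups $(G_v)_{v\in V}$ is obtained from their free product by making $G_u$ and $G_v$ commute when $u$ and $v$ are adjacent. We write $G_X$ for the subgroup generated by the $G_v$ with $v\in X$.

Every $g\in G$ is represented by a reduced word whose syllables lie in the vertex groups, and this word is unique up to exchanging consecutive syllables from adjacent vertices \cite{Green}. The set of vertices that occur is denoted $\supp g$. We say that $z$ is \emph{$(U,W)$-reduced} if no reduced word for $z$ begins with a syllable from a vertex of $U$ or ends with a syllable from a vertex of $W$. Deleting syllables from $g$ one at a time produces such an element in $G_UgG_W$.

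\begin{lemma}\label{lem:doublecoset}
If $z$ is $(U,W)$-reduced then
$G_U\cap zG_Wz^{-1}=G_{U\cap W\cap\lk(\supp z)}$.
The normaliser of $G_X$ is $G_X\times G_{\lk X}$.
\end{lemma}
\begin{proof}
Suppose that $1\neq x\in G_W$ and $zxz^{-1}\in G_U$. No reduced word for $z$ ends in $\supp x$, so by \cite[Lemma~3.2]{AM} some reduced word for $z$ consists of syllables in $G_U$ followed by syllables in $G_{\lk(\supp x)}$. There are none of the first kind. Hence $z$ commutes with $x$, and $\supp x\subseteq U\cap W\cap\lk(\supp z)$. The other inclusion is clear. In particular, an $(X,X)$-reduced element normalising $G_X$ lies in $G_{\lk X}$, which gives the second claim.
\end{proof}

\subsection{A Criterion for Virtual Acylindrical Arboreality}\label{sec:criterion}
Our first lemma builds an acylindrical action from two orbits of edges. The new tree is an instance of Guirardel's skeleton of a transverse covering \cite{Guirardel}, and the hypothesis plays the role of Cohen's separated pair of vertices.

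\begin{lemma}\label{lem:twocolours}
Let $G$ act on a tree $T$, and let $a$ and $b$ be essential edges in distinct orbits. Suppose that $|\Stab_G(a')\cap \Stab_G(b')|\leq C$ for all $a'\in Ga$ and $b'\in Gb$. Then $G$ has a $(3,C)$-acylindrical action on a tree $T^*$ with no fixed vertex. Every loxodromic element whose axis in $T$ contains $a$ and $b$ is loxodromic on $T^*$.
\end{lemma}
\begin{proof}
After collapsing the other edges, we may assume that every edge of $T$ lies in $Ga$ or $Gb$. Call these edges red and blue respectively. A \emph{red component} is a component of the graph consisting of all vertices and all red edges of $T$, and \emph{blue components} are defined similarly. Let $T^*$ be the bipartite graph whose vertex set is the disjoint union of the red and the blue components, with one edge for each vertex $x$ of $T$, joining the two components that contain $x$.

A reduced edge path in $T^*$ is the same thing as a sequence $x_1,\dots,x_l$ of vertices of $T$ such that the segments $[x_i,x_{i+1}]$ are non-degenerate, monochromatic and of alternating colours. The concatenation of such segments is a geodesic in $T$, so $T^*$ has no cycles. Cutting a geodesic of $T$ wherever the colour changes gives such a sequence, so $T^*$ is connected. Thus $T^*$ is a tree, and $G$ acts on it without inversions.

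An element fixing a path of length three in $T^*$ fixes three vertices $x_1,x_2,x_3$ as above. It therefore fixes a red edge and a blue edge, which depend only on the path, so the action is $(3,C)$-acylindrical. Finally, a subgroup fixing a vertex of $T^*$ preserves a monochromatic subtree of $T$, so $a$ and $b$ cannot both be essential for it. Applying this to $G$ and to cyclic subgroups gives the remaining claims.
\end{proof}

The second lemma produces the two orbits. Its proof is a variant of the completion of an immersed path to a finite cover, as in \cite{Stallings, HW08}.

\begin{lemma}\label{lem:allcolours}
Let $N$ act on a tree $T$ with finitely many orbits of edges, preserving each class of the bipartition of the vertices. Suppose that every vertex is incident to edges from at least two orbits. Then there are a finite index subgroup $G_0\leq N$ and edges $a,b$ in distinct $G_0$-orbits with the following property: any subtree containing an edge of $G_0a$ and an edge of $G_0b$ contains an edge of every $N$-orbit.
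\end{lemma}
\begin{proof}
The quotient $T/N$ is a finite connected graph with no loops in which every vertex has valence at least two. We first check that some non-backtracking walk traverses all of its edges. Consider the non-backtracking random walk on oriented edges. Its transition matrix is doubly stochastic, so every communicating class is closed. If a class contains an edge entering a vertex, then it contains an orientation of every edge at that vertex, and if it contains an edge leaving a vertex, then it contains an edge entering it. By connectedness, each class contains an orientation of every edge, which gives the required walk.

Refer to the $N$-orbit of an edge as its \emph{colour}. Lifting the walk gives a geodesic in $T$ with vertices $x_0,\dots,x_m$ and edges $e_1,\dots,e_m$, whose colours $c_1,\dots,c_m$ include all colours and satisfy $c_i\neq c_{i+1}$. For each colour $c$, let $\sigma_c$ be the permutation of $\{0,\dots,m\}$ given by the product of the transpositions $(i-1\;\;i)$ with $c_i=c$. These transpositions are disjoint, so $\sigma_c^2=1$. Permutations will act on the right.

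If an edge path from $x$ to $y$ has colours $d_1,\dots,d_l$, set $\sigma(x,y)=\sigma_{d_1}\cdots\sigma_{d_l}$. This does not depend on the path, since $T$ is a tree and each $\sigma_c$ is an involution. We have
\[\sigma(x,y)\sigma(y,z)=\sigma(x,z)\quad\text{and}\quad\sigma(nx,ny)=\sigma(x,y)\text{ for }n\in N.\]
Hence $n\mapsto\sigma(x_0,nx_0)$ is a homomorphism from $N$ to a finite group. Let $G_0$ be its kernel, and let $a=e_1$ and $b=e_m$.

A subtree containing $na$ and $n'b$, with $n,n'\in G_0$, contains the geodesic $[nx_0,n'x_m]$. The permutation
\[\sigma(nx_0,n'x_m)=\sigma(nx_0,x_0)\,\sigma(x_0,n'x_0)\,\sigma(n'x_0,n'x_m)=\sigma(x_0,x_m)\]
sends $0$ to $m$. For each $i$, every $\sigma_c$ with $c\neq c_i$ preserves $\{0,\dots,i-1\}$, so this geodesic has an edge of colour $c_i$. Thus it contains every colour. There are at least two colours, so no single edge lies in both $G_0a$ and $G_0b$.
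\end{proof}

\section{Linear Groups}
In this section we prove Theorem~\ref{thm:linear}. We use the standard fact that, if $\delta$ is a non-zero element of a finitely generated integral domain $R$, then some maximal ideal $\m$ does not contain $\delta$, and $R/\m$ is finite. In particular $\GL_d(R)$ is residually finite.

\subsection{Proof of Theorem~\ref{thm:linear}}
We begin with a more precise statement, which will be used again in Section~\ref{sec:artin}.

\begin{proposition}\label{prop:linear}
Let $R$ be a finitely generated subring of a field $\mathbb F$, and suppose that $G\leq\GL_d(R)$ splits over $E$ with Bass--Serre tree $T$. If the splitting is an amalgam, assume that the Zariski closure $\overline E$ of $E$ in $G$ contains neither factor. Let $K=\bigcap_{g\in G}g\overline Eg^{-1}$. Then there are a finite index subgroup $G_0\leq G$ and edges $a,b$ of $T$ in distinct $G_0$-orbits such that
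\[\Stab_G(a')\cap\Stab_G(b')\leq K\quad\text{for all }a'\in G_0a\text{ and }b'\in G_0b.\]
\end{proposition}
\begin{proof}
\textbf{Step 1, linearisation: }The subgroup $\overline E$ is the zero set in $G$ of finitely many polynomials $f_1,\dots,f_r$ in the matrix entries. After enlarging $R$, we may assume that their coefficients lie in $R$. Let $D\geq1$ bound their degrees, and replace the given representation by $g\mapsto\bigoplus_{i=0}^Dg^{\otimes i}$. We may then assume that the $f_j$ are linear functionals on the space $M_d(\mathbb F)$ of all matrices. Let $U$ be their common kernel and let $U_\infty=\bigcap_{g\in G}gUg^{-1}$. Thus $G\cap U=\overline E$ and $G\cap U_\infty=K$.

\textbf{Step 2, a congruence subgroup: }As $M_d(\mathbb F)$ has finite dimension, there are $g_1,\dots,g_s\in G$ with $U_\infty=\bigcap_ig_iUg_i^{-1}$. For $h_1,\dots,h_s\in G$, let $M(h_1,\dots,h_s)$ be the matrix of the system of linear equations
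\[f_j(h_i^{-1}Xh_i)=0\qquad(1\leq i\leq s,\ 1\leq j\leq r)\]
in the entries of $X$. Its kernel is $\bigcap_ih_iUh_i^{-1}$, and its entries are polynomials over $R$ in the entries of the $h_i^{\pm1}$. Let $q$ be the codimension of $U_\infty$. Then $M(g_1,\dots,g_s)$ has a non-zero $q\times q$ minor $\delta\in R$.

Choose a maximal ideal $\m$ not containing $\delta$. If $G=A*_EB$, first pick $x\in A\setminus\overline E$ and $y\in B\setminus\overline E$, together with $j$ and $l$ such that $f_j(x)f_l(y)\neq0$, and choose $\m$ so that $\delta f_j(x)f_l(y)\notin\m$. Let $N$ consist of the elements of $G$ that are congruent to the identity modulo $\m$ and preserve each class of the bipartition of $T$. This is a normal subgroup of finite index.

If $h_i\in Ng_i$ for all $i$, then $M(h_1,\dots,h_s)\equiv M(g_1,\dots,g_s)$ modulo $\m$, so $M(h_1,\dots,h_s)$ has rank at least $q$. Its kernel contains $U_\infty$, and is therefore equal to $U_\infty$. Consequently $\bigcap_ih_iEh_i^{-1}\leq K$. The edges of $T$ are the cosets of $E$, so we have proved the following.
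\begin{equation}\label{eq:robust}
\text{An element of $G$ that fixes an edge in every $N$-orbit lies in $K$.}
\end{equation}

\textbf{Step 3, two orbits of edges: }We claim that every vertex of $T$ is incident to edges from two $N$-orbits. As $N$ is normal, it is enough to check one vertex in each $G$-orbit. For an amalgam, $f_j$ and $f_l$ take values in $\m$ on $NE$, so $x,y\notin NE$. Thus the edges $E$ and $xE$ at the vertex $A$ lie in distinct $N$-orbits, as do the edges $E$ and $yE$ at the vertex $B$. For an HNN extension with stable letter $t$, the edges $E$ and $tE$ share a vertex, and $t\notin NE$ because $t$ exchanges the classes of the bipartition. This proves the claim.

Now let $G_0$, $a$ and $b$ be given by Lemma~\ref{lem:allcolours}. If $g\in G$ fixes an edge of $G_0a$ and an edge of $G_0b$, then its fixed subtree contains an edge of every $N$-orbit. Hence $g\in K$ by \eqref{eq:robust}.
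\end{proof}

We can now prove the main theorem, whose statement we recall.
\linearthm*
\begin{proof}
Apply Proposition~\ref{prop:linear}. The normal subgroup $K$ is finite by hypothesis, and $G$ is residually finite, so after shrinking $G_0$ we may assume that $G_0\cap K=\{1\}$. The edges $a$ and $b$ are essential for $G_0$. Lemma~\ref{lem:twocolours} then gives a $(3,1)$-acylindrical action of $G_0$ on a tree with no fixed vertex, and this action is non-elementary by Theorem~\ref{thm:osin}(1).
\end{proof}

\subsection{A Consequence of Theorem~\ref{thm:linear}}
It is not necessary to start with a splitting of $G$ itself. Recall that a subgroup $E$ of a finitely generated group $G$ has \emph{codimension one} if its Schreier graph has more than one end.

\begin{corollary}
Let $G$ be a finitely generated Zariski dense subgroup of a connected almost simple algebraic group $\mathbf G$ over an algebraically closed field, and let $\mathbf H<\mathbf G$ be a proper algebraic subgroup. If $E=G\cap\mathbf H$ is finitely generated and has codimension one in $G$, then $G$ is virtually acylindrically arboreal.
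\end{corollary}
\begin{proof}
As in Step 3 above, every $x\in G\setminus E$ lies outside $NE$ for some congruence subgroup $N$, so $E$ is separable. Scott proved that if a finitely generated group has a finitely generated separable subgroup $E$ of codimension one, then some finite index subgroup $G_1$ splits over $E$ \cite{Scott}. The group $G_1$ is Zariski dense in $\mathbf G$, so it is not virtually cyclic. If a normal subgroup of $G_1$ lies in $E$, then its Zariski closure is a proper normal subgroup of $\mathbf G$, and so is finite. Now apply Theorem~\ref{thm:linear} to $G_1$.
\end{proof}

\section{Special Groups}
Throughout this section $A$ is the right angled Artin group on a graph with vertex set $V$. For $X\subseteq V$, let $r_X\colon A\to A_X$ be the retraction that kills the other generators. For each $v\in V$ the group $A$ is an HNN extension of $A_{V\setminus v}$ with stable letter $v$. In its Bass--Serre tree $T_v$, the edge $yA_{\lk v}$ joins the vertices $yA_{V\setminus v}$ and $yvA_{V\setminus v}$.

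\subsection{Proof of Theorem~\ref{thm:raag}}
\begin{lemma}\label{lem:raag}
Let $G\leq A$, and let $e$ be an edge of $T_v$ that is essential for $G$. Suppose that $E=\Stab_G(e)$ contains no non-trivial normal subgroup of $G$. Then either $G$ is cyclic, or a finite index subgroup of $G$ has a non-elementary $(3,1)$-acylindrical action on a tree.
\end{lemma}
\begin{proof}
The group $G$ splits over $E$, and after conjugating we have $E=G\cap A_{\lk v}$. There is a faithful representation $\iota\colon A\to\GL_d(\Z)$ \cite{DJ}. In the representation $\iota\oplus(\iota\circ r_{\lk v})$, the subgroup $E$ is defined by the equality of the two diagonal blocks, so it is Zariski closed in $G$. As $A$ is torsion free, its virtually cyclic subgroups are cyclic. The result follows from Theorem~\ref{thm:linear}.
\end{proof}

\raagthm*
\begin{proof}
Embed $G$ in a right angled Artin group $A$ with $|V|$ as small as possible, and let $v\in V$. By minimality, $K=G\cap\ker r_{V\setminus v}$ is non-trivial. It meets every conjugate of $A_{V\setminus v}$ trivially, so it acts freely on $T_v$. In particular there is an edge $e$ of $T_v$ that is essential for $G$. Let $M$ be the largest normal subgroup of $G$ that fixes $e$. Then $M\cap K=\{1\}$. If $M$ is non-trivial then (1) holds, and otherwise (2) holds by Lemma~\ref{lem:raag}.

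If (1) holds then, as $G$ is torsion free, every finite index subgroup of $G$ has a normal subgroup that is a direct product of two infinite groups. By Theorem~\ref{thm:osin}(2) and (3), $G$ is then not virtually acylindrically hyperbolic. This shows that (1) and (2) are exclusive. The last statement follows, since acylindrical hyperbolicity passes to finite index subgroups.
\end{proof}

\subsection{Convex Subgroups}
The universal cover of the Salvetti complex of $A$ is a CAT(0) cube complex with vertex set $A$. A subgroup $G\leq A$ is \emph{convex} if it acts cocompactly on a non-empty convex subcomplex. The fundamental group of a compact special cube complex is virtually a convex subgroup of a right angled Artin group \cite{HW08}.

Fix a convex subgroup $G$, and let $Y\subseteq A$ be the vertex set of such a subcomplex. For $y\in Y$ and $X\subseteq V$ we write
\[Y(y,X)=Y\cap yA_X\quad\text{and}\quad G(y,X)=G\cap yA_Xy^{-1},\]
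and we call the subgroup $yA_Xy^{-1}$ \emph{visible}. The subcomplex maps onto a $G$-invariant subtree of $T_v$. This subtree contains all edges that are essential for $G$, and the $A$-stabilisers of its vertices and edges are visible. The following facts are standard, and we include their short proofs.

\begin{lemma}\label{lem:convex}
With this notation, the following hold.
\begin{enumerate}
\item The group $G(y,X)$ has finitely many orbits on $Y(y,X)$. Thus it is convex both in $A$ and in the right angled Artin group $yA_Xy^{-1}$.
\item The product $G(y,X)\times G(y,\lk X)$ has finite index in $G(y,X\cup\lk X)$.
\item Let $y_1,y_2\in Y$, and let $y\in Y(y_1,X_1)$ and $y'\in Y(y_2,X_2)$ be at minimal distance. Then
\[y_1A_{X_1}y_1^{-1}\cap y_2A_{X_2}y_2^{-1}=yA_Xy^{-1},\quad\text{where }X=X_1\cap X_2\cap\lk(\supp(y^{-1}y')).\]
\item The intersection of a non-empty family of visible subgroups is visible, and equals the intersection of a finite subfamily.
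\end{enumerate}
\end{lemma}
\begin{proof}
An element of $G$ taking one point of $Y(y,X)$ to another lies in $G(y,X)$, which proves (1). A convex subcomplex of a product is a product, so $Y(y,X\cup\lk X)$ is identified with $Y(y,X)\times Y(y,\lk X)$. Both groups in (2) act freely on this set with finitely many orbits, which proves (2). In (3), every geodesic edge path from $y$ to $y'$ stays in $Y$, so minimality implies that $y^{-1}y'$ is $(X_1,X_2)$-reduced, and Lemma~\ref{lem:doublecoset} applies. Finally, if the intersection in (3) is smaller than $y_1A_{X_1}y_1^{-1}$ then $X$ is smaller than $X_1$, and (4) follows.
\end{proof}

We will also need the following theorem of Shepherd, which we state only for right angled Artin groups.

\begin{theorem}[\cite{Shepherd}]\label{thm:shepherd}
If $K_1,\dots,K_n$ are convex subgroups of $A$, then the set $K_1\cdots K_n$ is closed in the profinite topology on $A$.
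\end{theorem}

\subsection{Proof of Theorem~\ref{thm:special}}
\specialthm*
\begin{proof}
Passing to a finite index subgroup, and to a power of $g$, we may assume that $G$ is a convex subgroup of $A$.

\textbf{Part (1): }We use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $v\in V$. If $G$ has no loxodromic element on $T_v$, then by Lemma~\ref{lem:serre} it fixes a vertex in the image of $Y$. Hence $G=G(y,V\setminus v)$ for some $y\in Y$, and the inductive hypothesis applies by Lemma~\ref{lem:convex}(1).

Otherwise let $e$ be an essential edge. By Lemma~\ref{lem:convex}(3) and (4),
\[\bigcap_{h\in G}\Stab_A(he)=yA_Xy^{-1}\]
for some $y\in Y$ and $X\subseteq\lk v$. If $X$ is empty, then $G$ is cyclic or virtually acylindrically arboreal by Lemma~\ref{lem:raag}. If not, then $X$ and $\lk X$ are both proper subsets of $V$. As $G$ normalises $yA_Xy^{-1}$, Lemma~\ref{lem:doublecoset} gives $G=G(y,X\cup\lk X)$. Thus $G(y,X)\times G(y,\lk X)$ has finite index in $G$, and we apply the inductive hypothesis to each factor.

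\textbf{Part (2): }The only if direction follows from Theorem~\ref{thm:osin}(2). For the if direction, assume that no non-trivial power of $g$ lies in a copy of $\Z^2$. An element that is conjugate into $A_{V\setminus v}$ for every $v$ is trivial by Lemma~\ref{lem:doublecoset}, so $g$ is loxodromic on some $T_v$. Let $e$ be an edge on its axis and let $L=\lk v$. After conjugating, we may assume that $1\in Y$ and that $e$ is the coset $A_L$. Set
\[E=\Stab_G(e)=G(1,L)\quad\text{and}\quad D=\{h\in G\mid E\cap hEh^{-1}\neq\{1\}\}.\]

We first show that $g^m\notin D$ for some $m\geq1$. By Lemma~\ref{lem:convex}(4), the subgroup $P=\bigcap_{i\in\Z}\Stab_A(g^ie)$ has the form $yA_Xy^{-1}$ with $y\in Y$, and it is the intersection of finitely many of its terms. The edges $g^ie$ lie in order on a line and $g$ normalises $P$, so $P=\Stab_A(e)\cap\Stab_A(g^me)$ for some $m\geq1$. By Lemmas~\ref{lem:doublecoset} and~\ref{lem:convex}(2), a non-trivial power of $g$ lies in $G(y,X)\times G(y,\lk X)$. The second factor is non-trivial, since the first fixes $e$. If the first factor were also non-trivial, then this power would lie in a copy of $\Z^2$. Hence $G\cap P=\{1\}$, which says that $g^m\notin D$.

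Next we show that $D$ is closed in the profinite topology on $G$. We claim that $h\in G$ lies in $D$ if and only if there are $y\in Y(1,L)$ and $X\subseteq L$ with
\begin{equation}\label{eq:D}
G(y,X)\neq\{1\}\quad\text{and}\quad Y(y,\lk X)\cap hY(1,L)\neq\emptyset.
\end{equation}
If $h\in D$, this follows from Lemma~\ref{lem:convex}(3) applied to $Y(1,L)$ and $Y(h,L)=hY(1,L)$. Conversely, if $y'$ lies in the intersection in \eqref{eq:D}, then $yA_Xy^{-1}=y'A_Xy'^{-1}$ is contained in $A_L\cap hA_Lh^{-1}$, so $h\in D$.

Choose a finite set $B$ of representatives for the $E$-orbits on $Y(1,L)$. For $y\in B$ and $X\subseteq L$, choose a finite set $B_{y,X}$ of representatives for the $G(y,\lk X)$-orbits on $Y(y,\lk X)$. Then \eqref{eq:D} says that $D$ is the finite union of the sets
\[E\cdot G(y,\lk X)\cdot t\cdot E,\]
taken over all $y\in B$ and $X\subseteq L$ with $G(y,X)\neq\{1\}$, and all $t\in G\cap B_{y,X}B^{-1}$. Each of these is a translate of a product of three convex subgroups. By Theorem~\ref{thm:shepherd}, $D$ and $E$ are closed in the profinite topology on $A$, and hence in that on $G$.

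Since $g^m\notin D\cup E$, there is a finite index normal subgroup $N\leq G$ such that $Ng^m$ is disjoint from $D\cup E$. The edges $a=e$ and $b=g^me$ therefore lie in distinct $N$-orbits, and $\Stab_G(a')\cap\Stab_G(b')$ is trivial for all $a'\in Na$ and $b'\in Nb$. Both edges lie on the axis of any non-trivial power of $g$ in $N$. By Lemma~\ref{lem:twocolours}, such a power is loxodromic in a $(3,1)$-acylindrical action of $N$ on a tree.
\end{proof}

We finish this section by showing that the constant $3$ cannot be lowered.

\begin{example}\label{ex:three}
Let $A$ be the right angled Artin group on a pentagon, and let a finite index subgroup $G_0$ act $(2,C)$-acylindrically on a tree. As $A$ is torsion free, a non-trivial elliptic element fixes at most one edge, so commuting non-trivial elliptic elements have the same fixed set. Choose $n\geq1$ such that all conjugates of the $n$th powers of the generators lie in $G_0$. Each of these elements lies in a copy of $\Z^2$, so is elliptic. Their commutation graph is connected because the pentagon is connected. They therefore generate an infinite normal elliptic subgroup, and the action is elementary.
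\end{example}

\section{Graph Products of Groups}
Let $G$ be a graph product of non-trivial groups over $\Gamma$, and let $\Gamma^c$ be the complement of $\Gamma$. Let $F$ be the set of vertices whose groups have a proper subgroup of finite index. Thus a chain is a walk of positive length in $\Gamma^c$ whose interior vertices lie in $F$.

We will use the action of $G$ on its right angled building, which is a CAT(0) cube complex \cite{Davis}. Its vertices are the cosets $gG_Q$, where $Q$ is a possibly empty clique, and its cubes are the intervals in the poset of these cosets. Let $H_v$ be the hyperplane dual to the edge from $\{1\}$ to $G_v$. The following facts can be read off from this description. No hyperplane is inverted, and the stabiliser of $H_v$ is $G_{\lk v}$. The hyperplanes $H_u$ and $hH_v$ cross only if $u$ and $v$ are adjacent and $h\in G_{\lk u}G_{\lk v}$. The tree dual to the translates of $H_v$ is the Bass--Serre tree of
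\begin{equation}\label{eq:star}
G=(G_v\times G_{\lk v})*_{G_{\lk v}}G_{V\setminus v}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gp}}
\gpthm*
\begin{proof}
For the if direction, let $u$ and $v$ be virtually separated. The interior of a chain lies in a single component of the subgraph of $\Gamma^c$ induced by $F$. Let $\Lambda_1,\dots,\Lambda_p$, with $p\geq0$, be the vertex sets of the components that meet the interior of some chain from $u$ to $v$. By inserting a closed walk, we find for each $j$ a chain from $u$ to $v$ whose set of interior vertices is exactly $\Lambda_j$. In particular $C(u,v)=\{u,v\}\cup\Lambda_1\cup\dots\cup\Lambda_p$.

\textbf{Step 1, a finite quotient: }Fix $j$ and such a chain $v_0,\dots,v_n$. For $0<i<n$ choose a finite $G_{v_i}$-set $\Omega_i$, distinct points $\alpha_i,\omega_i\in\Omega_i$, and $g_i\in G_{v_i}$ with $g_i\omega_i=\alpha_i$. Form $\Omega^j$ from the disjoint union of the $\Omega_i$ by identifying $\omega_i$ with $\alpha_{i+1}$. Let $G_w$ act on those $\Omega_i$ with $v_i=w$, which are pairwise disjoint, and fix all other points. Consecutive vertices of the chain are non-adjacent, so the groups at adjacent vertices of $\Gamma$ move disjoint sets. We therefore obtain an action of $G$ on $\Omega^j$.

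Put $\alpha=\alpha_1$ and $\omega=\omega_{n-1}$. The element $g^{(j)}=g_1\cdots g_{n-1}$ sends $\omega$ to $\alpha$. Since $v_1\notin\lk u$ and $v_{n-1}\notin\lk v$, the group $G_{\lk u}$ fixes $\alpha$ and $G_{\lk v}$ fixes $\omega$. Moreover, any element sending $\omega$ to $\alpha$ has every $v_i$ with $0<i<n$ in its support, because $G_{V\setminus v_i}$ preserves $\Omega_1\cup\dots\cup\Omega_{i-1}\cup\{\alpha_i\}$.

Let $N$ be the intersection of the kernels of the actions on $\Omega^1,\dots,\Omega^p$, and let $g=g^{(1)}\cdots g^{(p)}$. If $p=0$, this means that $N=G$ and $g=1$. The $\Lambda_j$ are disjoint, so $g$ acts on $\Omega^j$ as $g^{(j)}$ does. It follows that
\begin{equation}\label{eq:support}
\supp z\supseteq\Lambda_1\cup\dots\cup\Lambda_p\quad\text{for all }z\in G_{\lk u}\,Ng\,G_{\lk v}.
\end{equation}

\textbf{Step 2, a tree: }Let $h\in Ng$. The hyperplanes $H_u$ and $hH_v$ are distinct and do not cross. Indeed, if $p\geq1$ then $1\notin G_{\lk u}hG_{\lk v}$ by \eqref{eq:support}, and if $p=0$ then $u$ and $v$ are distinct and non-adjacent. Choose a $(\lk u,\lk v)$-reduced element $z\in G_{\lk u}hG_{\lk v}$. By Lemma~\ref{lem:doublecoset} and \eqref{eq:support}, the common stabiliser of $H_u$ and $hH_v$ is conjugate to
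\[G_{\lk u\cap\lk v\cap\lk(\supp z)}\leq G_{\lk C(u,v)},\]
and the last group is finite.

The $N$-translates of $H_u$ and $gH_v$ are thus pairwise disjoint, and $N$ acts on their dual tree with two orbits of edges. Each of $u$ and $v$ has a neighbour in $\Gamma^c$, so the corresponding amalgams \eqref{eq:star} are non-trivial. Hence each of $H_u$ and $gH_v$ bounds a half-space that is mapped properly into itself by an element of $N$, and both orbits of edges are essential. By Lemma~\ref{lem:twocolours} and Theorem~\ref{thm:osin}(1), $N$ is acylindrically arboreal.

\bigskip
For the only if direction we adapt Cohen's argument, which places pairs of generators in direct products. A virtually cyclic group is certainly not virtually acylindrically arboreal. So assume that there is no virtually separated pair, and suppose for a contradiction that a finite index subgroup $G_0$ has a non-elementary acylindrical action on a tree. Call a subgroup of $G$ \emph{wide} if it is a direct product of two infinite groups. By Theorem~\ref{thm:osin}(2), the intersection of a wide subgroup with $G_0$ is elliptic. If $C(u,v)\neq\emptyset$, then $G_{C(u,v)}$ is infinite because it contains a non-trivial free product, and so $G_{C(u,v)}\times G_{\lk C(u,v)}$ is wide.

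Let $V_1$ be the vertex set of a component of $\Gamma^c$ with at least two vertices. Then $G=G_{V_1}\times G_{\lk V_1}$ and $G$ is not wide, so $G_{\lk V_1}$ is finite and $\lk V_1\subseteq F$. If $V_1\subseteq F$, then $C(u,v)=V_1$ for distinct $u,v\in V_1$, and these vertices are virtually separated. Therefore $V\setminus F$ is a non-empty subset of $V_1$.

The kernel $K$ of the retraction $G\to G_F$ is generated by the subgroups $xG_vx^{-1}$ with $x\in G_F$ and $v\notin F$. These have no proper subgroups of finite index, so they are infinite and lie in $G_0$. We claim that any two of them lie in a common wide subgroup. After conjugating, we may take them to be $G_u$ and $xG_vx^{-1}$, where $u,v\notin F$ and $x\in G_F$ is $(\lk u,\lk v)$-reduced.

\textbf{Case 1, $x\neq1$: }Let $Z$ be a component of the subgraph of $\Gamma^c$ induced by $\supp x$. The syllables of $x$ from $Z$ commute with all the others, so some reduced word for $x$ begins in $Z$ and some reduced word ends in $Z$. Hence $Z$ contains a $\Gamma^c$-neighbour of $u$ and a $\Gamma^c$-neighbour of $v$. As $Z\subseteq F$, we get $Z\subseteq C(u,v)$. Thus $C(u,v)$ is non-empty and both subgroups lie in $G_{C(u,v)}$.

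\textbf{Case 2, $x=1$: }If $u$ and $v$ are adjacent, then $G_u\times G_v$ is wide. If they are distinct and non-adjacent, then both subgroups lie in $G_{C(u,v)}$. If $u=v$, then $G_u\leq G_{C(u,w)}$ for any $\Gamma^c$-neighbour $w$ of $u$, and such a neighbour exists because $u\in V_1$.

This proves the claim. By Lemma~\ref{lem:serre}, the infinite normal subgroup $K$ of $G_0$ has no loxodromic elements, contradicting Theorem~\ref{thm:osin}(3).
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:gp}}
Minasyan and Osin proved that if $\Gamma^c$ is connected and has at least two vertices, then a graph product of non-trivial groups over $\Gamma$ is virtually cyclic or acylindrically hyperbolic \cite[Corollary~2.13]{MO}.

\begin{corollary}\label{cor:rf}
Let $G$ be a graph product over a finite graph that is not complete, and suppose that every vertex group has a proper subgroup of finite index. Then $G$ is virtually acylindrically arboreal if and only if it is acylindrically hyperbolic.
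\end{corollary}
\begin{proof}
Write $G=G_{V_1}\times G_{\lk V_1}$ as above. If $G$ is virtually cyclic or $G_{\lk V_1}$ is infinite, then $G$ has neither property. Otherwise $G$ is the product of an acylindrically hyperbolic group and a finite group, and any two distinct vertices of $V_1$ are virtually separated, so $G$ has both properties.
\end{proof}

Finally, we show that specialness cannot be replaced by cubulation in Theorems~\ref{thm:raag} and~\ref{thm:special}.

\begin{proposition}\label{prop:cubulated}
There is an acylindrically hyperbolic group that acts geometrically on a CAT(0) cube complex but is not virtually acylindrically arboreal.
\end{proposition}
\begin{proof}
Let $B$ be an infinite simple group acting geometrically on a product of two trees \cite{BM}, and let $G$ be the graph product of copies of $B$ over a pentagon. Acting geometrically on a CAT(0) cube complex is preserved by graph products over finite graphs \cite{Genevois}, and $G$ is acylindrically hyperbolic by the result of Minasyan and Osin. Here $F$ is empty, so a chain is just a pair of non-adjacent vertices. Every such pair has a common neighbour, whose vertex group is infinite. Hence no pair is virtually separated, and Theorem~\ref{thm:gp} applies.
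\end{proof}

\section{Artin Groups}\label{sec:artin}
Let $A$ be an Artin group with finite standard generating set $S$, and let $\theta\colon A\to W$ be the map to its Coxeter group. For $X\subseteq S$, the subgroups $A_X$ and $W_X$ generated by $X$ are the Artin and Coxeter groups on $X$ \cite{Lek, DavisBook}. The group $A$ is \emph{irreducible} if $S$ has no partition into two non-empty sets such that $m_{st}=2$ whenever $s$ and $t$ lie in different parts.

Let $\Sigma$ be the cover of the Salvetti complex of $A$ with fundamental group $\ker\theta$. Its vertex set is $W$, and it has an edge from $w$ to $ws$ for each $w\in W$ and $s\in S$. The corresponding complex $\Sigma_X$ for $A_X$ is a subcomplex. We use the following theorem of Godelle and Paris \cite[Theorem~2.2]{GP} and Charney and Paris \cite[Lemma~2.6]{CP}; see also \cite[Section~2]{BP}.

\begin{theorem}\label{thm:retraction}
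There is a retraction $\rho_X\colon\Sigma\to\Sigma_X$ that collapses the edge from $w$ to $ws$ to a vertex whenever $wsw^{-1}\notin W_X$.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $h\in A$ and $w=\theta(h)$. If $W_X\cap wW_Xw^{-1}$ is trivial, then so is $A_X\cap hA_Xh^{-1}$.
\end{lemma}
\begin{proof}
Suppose that $x=hyh^{-1}$ with $x,y\in A_X$. The hypothesis gives $x,y\in\ker\theta$. Thus $x$ is represented by a loop $\gamma\lambda\gamma^{-1}$ in $\Sigma$, where $\gamma$ is a path from $1$ to $w$ and $\lambda$ is a loop at $w$ labelled by letters of $X$. Each edge of $\lambda$ joins some $u\in wW_X$ to $us$ with $s\in X$. The element $usu^{-1}$ is non-trivial and lies in $wW_Xw^{-1}$, so it does not lie in $W_X$. Hence $\rho_X$ collapses $\lambda$ to a point, and $(\rho_X)_*(x)=1$. But $x\in A_X\cap\ker\theta=\pi_1(\Sigma_X)$, so $(\rho_X)_*(x)=x$.
\end{proof}

We can now prove the last of our main results.
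\artinthm*
\begin{proof}
A reducible Artin group is a direct product of two infinite groups, so the only if direction follows from Theorem~\ref{thm:osin}(2).

For the if direction let $X=S\setminus\{s,t\}$. There are splittings
\[A=A_{S\setminus s}*_{A_X}A_{S\setminus t}\quad\text{and}\quad W=W_{S\setminus s}*_{W_X}W_{S\setminus t},\]
and $\theta$ induces an equivariant surjection $T_A\to T_W$ between their Bass--Serre trees. We use two standard facts about Coxeter groups \cite{DavisBook}. First, $W_X$ is the stabiliser of a vector in the dual of the geometric representation, which is faithful, so $W_X$ is Zariski closed in $W$. Second, a finite intersection of parabolic subgroups, meaning conjugates of the subgroups $W_Y$, is parabolic.

The intersection $K$ of all conjugates of $W_X$ is a finite intersection, since the Zariski topology is Noetherian. It is therefore a normal parabolic subgroup, so $K=W_Y$ for some $Y\subseteq X$. If $y\in Y$ and $r\in S\setminus Y$, then $ryr\in W_Y$, which forces $m_{ry}=2$. By irreducibility, $Y$ is empty and $K$ is trivial.

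Proposition~\ref{prop:linear} now gives a finite index subgroup $W_0\leq W$ and edges $a,b$ of $T_W$ in distinct $W_0$-orbits, such that $\Stab_W(a')\cap\Stab_W(b')$ is trivial for all $a'\in W_0a$ and $b'\in W_0b$. Let $G_0=\theta^{-1}(W_0)$, and lift $a$ and $b$ to edges $\hat a$ and $\hat b$ of $T_A$. These are essential and lie in distinct $G_0$-orbits. By Lemma~\ref{lem:lift}, no non-trivial element of $A$ fixes both an edge of $G_0\hat a$ and an edge of $G_0\hat b$. Lemma~\ref{lem:twocolours} gives a $(3,1)$-acylindrical action of $G_0$ on a tree with no fixed vertex. Since $s$ and $t$ generate a free group of rank two, $G_0$ is not virtually cyclic, and so this action is non-elementary.
\end{proof}

\end{document}
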